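\documentclass[acmsmall,screen,nonacm]{acmart}

\usepackage{amsmath,mathtools,stmaryrd,mathpartir}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\wp}{\operatorname{wp}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sqleq}{\sqsubseteq}
\newcommand{\bind}{\mathbf{bind}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}

\title{Reasoning about Termination and Exact Expectations of Continuous-Variable Quantum Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu, Barthe, Gao, Ying and Zhou gave a sound and relatively complete Hoare logic for continuous-variable quantum programs, with closed positive quadratic forms as assertions. Its triples bound expectations from above, and they imply termination only when the expected cost is finite. We extend their theorem to two-sided triples. The resulting logic is also complete for almost-sure termination, lower bounds and exact expected values. Whenever the values are finite, a loop needs just one Lyapunov predicate in addition to its invariants.

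The main ingredient is a converse Lyapunov theorem for quantum operations in infinite dimension. In particular, a loop with a terminating body terminates almost surely if and only if some positive operator with compact resolvent strictly decreases in expectation at each iteration. For finitely many bosonic modes, this operator can be chosen below $N+I$, where $N$ is the photon number. In two case studies we derive, inside the logic, that a loop terminates almost surely and has infinite expected cost.
\end{abstract}

\keywords{continuous-variable quantum programs, quantitative Hoare logic, almost-sure termination, lower bounds, Lyapunov criteria, unbounded quantum predicates}

\maketitle

\section{Introduction}

Continuous-variable (CV) quantum programs act on infinite-dimensional systems, such as optical modes, and branch on real-valued measurement outcomes. Many of them repeat a measurement until a desired outcome appears. For such a loop one wants to know whether it stops, with what probability, and what the energy or the running time is on average.

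Yu, Barthe, Gao, Ying and Zhou~\cite{YBGYZ} developed a Hoare logic for these programs. Their main theorem says that the logic is sound and relatively complete for \emph{upper} bounds on the sum of an expected postcondition and an expected cost. No triple of that logic gives a lower bound, and a triple implies termination only through a finite expected cost. Their random-walk example shows the gap. The walk terminates almost surely and has infinite expected cost, and both facts are obtained by solving fixed-point equations outside the proof system.

The aim of this paper is a logic that is complete for upper bounds, lower bounds and termination together, and whose loop rule inspects only one iteration of the loop.

\paragraph*{Challenges}
The first challenge is to obtain a finite certificate. A predicate that satisfies the loop equation from below need not be a lower bound, because part of its value may be carried by runs that never finish. The complete rules for total correctness of quantum loops exclude this with an infinite family of ranking functions or assertions, and they concern bounded predicates~\cite{Ying11,FengYing}. Even for probabilistic programs, the inductive rule of Kura, Unno and Tsukada is incomplete, and the complete rules they survey need countably many witnesses to reach an exact value~\cite{KUT}.

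The second challenge is noncommutativity. Classical converse Lyapunov theorems build their certificates from the probabilities of leaving finite sets of states~\cite{MSZ,MS25}. A quantum loop has no such trajectory of states, and measuring one would change the loop. Unbounded predicates add a further problem. Two closed forms can agree on a dense subspace and still differ, so even a loop that exits with probability $1/2$ in each round can have several densely defined fixed points.

\paragraph*{Contributions}
\begin{itemize}
\item \textbf{Lyapunov predicates.} We give a one-step condition, strict decrease together with relative compactness, which forces the remainder of a loop to vanish (Theorem~\ref{thm:decay}). We prove that the weakest precondition of every loop has such a certificate on a core of its domain (Theorem~\ref{thm:exist} and Lemma~\ref{lem:core}).

\item \textbf{Termination.} We deduce a necessary and sufficient Foster-type criterion for almost-sure termination in infinite dimension (Theorem~\ref{thm:foster}). It assumes neither irreducibility nor finite expected runtime. The same construction gives an exactly complete lower-bound rule for countable Markov chains (Corollary~\ref{cor:classical}).

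\item \textbf{Program logic.} We give a two-sided logic for the full language of~\cite{YBGYZ}, and prove it sound and relatively complete (Theorems~\ref{thm:sound} and~\ref{thm:complete}). The triples of~\cite{YBGYZ} are those whose lower components are zero. All finite expected values are derived exactly, with one Lyapunov predicate for each use of the loop rule. One additional rule, for suprema, covers infinite lower bounds.

\item \textbf{Applications.} We derive both properties of the random walk in the logic. We then prove that an oscillator under noisy monitoring of both quadratures is found in the vacuum almost surely, but at infinite expected cost, for every measurement strength.
\end{itemize}

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lyap} reviews weakest preconditions and develops Lyapunov predicates. Section~\ref{sec:logic} reviews the upper-bound logic and presents its extension. Sections~\ref{sec:walk} and~\ref{sec:osc} contain the case studies, and Sections~\ref{sec:related} and~\ref{sec:concl} discuss related and future work. The appendices give the structural inductions and the Gaussian calculations.

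\section{Preliminaries}\label{sec:prelim}

\subsection{Predicates and Quantum Operations}

Throughout, $\cH$ is a separable Hilbert space, inner products are linear in the second argument, and $0\cdot\infty=0$. A \emph{predicate} is a closed positive quadratic form $P:\cH\to[0,\infty]$, written $u\mapsto P[u]$. Thus $\Dom P=\{u:P[u]<\infty\}$ is a subspace, $P$ is the diagonal of a positive sesquilinear form on it, and $\Dom P$ is a separable Hilbert space under the \emph{form norm}
\[
  \|u\|_P^2=P[u]+\|u\|^2 .
\]
A \emph{core} for $P$ is a subspace of $\Dom P$ that is dense in this norm. A bounded positive operator $A$ is identified with $u\mapsto\langle u,Au\rangle$, and $\top$ is the predicate with domain $\{0\}$. For bounded $K$, the predicate $K^\dagger PK$ is $u\mapsto P[Ku]$. We write
\begin{itemize}
\item $P\sqleq Q$ if $P[u]\le Q[u]$ for all $u\in\cH$;
\item $P\sqleq_U Q$ if $P[u]\le Q[u]$ for all $u\in\Dom U$;
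\item $P\prec_L Q$ if $P\sqleq Q$, and $P[u]<Q[u]$ for all $u\in\Dom Q$ with $L[u]>0$.
\end{itemize}

We use the following facts from~\cite[Section~4]{YBGYZ}. Countable sums and increasing suprema of predicates, taken pointwise, are predicates. Every predicate is the supremum of an increasing sequence of bounded ones. A \emph{state} is a positive operator of trace at most one. If $\rho=\sum_jp_j\ket{e_j}\bra{e_j}$ is its spectral decomposition, then $\Tr(P\rho)=\sum_jp_jP[e_j]$. A completely positive trace-nonincreasing (CPTN) map has a countable Kraus representation $\cE(\rho)=\sum_iK_i\rho K_i^\dagger$. Its dual acts on predicates by
\[
  \cE^\dagger(P)[u]=\sum_iP[K_iu],
  \qquad\text{and}\qquad
  \Tr(\cE^\dagger(P)\rho)=\Tr(P\,\cE(\rho)).
\]
The dual is monotone and countably additive, and $\cE^\dagger(I)\sqleq I$.

\subsection{Relative Compactness}

\begin{definition}
A predicate $L$ is \emph{$V$-compact} if $L[u_k]\to0$ for every sequence $(u_k)$ that tends weakly to $0$ in $\cH$ and has $\sup_kV[u_k]<\infty$. A predicate $V$ is \emph{confining} if $I$ is $V$-compact.
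\end{definition}

Suppose $L$ is $V$-compact. Testing on the sequence $u/k$ gives $\Dom V\subseteq\Dom L$. If $u_k\to u$ weakly in the Hilbert space $\Dom V$, then $L[u_k-u]\to0$, and hence $L[u_k]\to L[u]$. A sufficient condition for $V$-compactness is that, for every $\eps>0$, there is a finite-rank $F$ with $L\sqleq F+\eps V$.

A predicate $V$ is confining exactly when $\Dom V$ embeds compactly in $\cH$, that is, when the self-adjoint operator of $V$ on $\overline{\Dom V}$ has compact resolvent. The total photon number $N$ of finitely many modes is an example. If $V$ is confining, then every bounded predicate is $V$-compact.

\begin{lemma}\label{lem:core}
For every predicate $U$ there is a predicate $Z$ such that $U$ is $Z$-compact and $\Dom Z$ is a core for $U$.
\end{lemma}
\begin{proof}
Let $(e_j)_{j\ge1}$ be an orthonormal basis of the Hilbert space $\Dom U$. Put $Z[u]=\sum_jj\,|\langle e_j,u\rangle_U|^2$ on $\Dom U$, and $Z[u]=\infty$ elsewhere. Then $Z[u]\ge\|u\|_U^2\ge\|u\|^2$, and $\Dom Z$ is a weighted $\ell^2$ space, so $Z$ is closed. Its domain contains every $e_j$ and is therefore a core. A $Z$-bounded sequence lies in a compact subset of $\Dom U$. If it also tends weakly to $0$ in $\cH$, its only cluster point there is $0$, so $\|u_k\|_U\to0$.
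\end{proof}

\section{Lyapunov Predicates for Quantum Loops}\label{sec:lyap}

\subsection{Review of CV Programs and Weakest Preconditions}\label{sec:review}

The language of~\cite{YBGYZ} is
\[
\begin{aligned}
S::={}&\mathbf{skip}\mid\mathbf{abort}\mid q:=\ket0\mid\bar q:=\mathsf U[\bar q]\mid S_1;S_2\\
&\mid\bind(M[\bar q],x.S)\mid\mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ S\ \mathbf{od}.
\end{aligned}
\]
A loop guard is a pair $M_0,M_1$ with $M_0^\dagger M_0+M_1^\dagger M_1=I$. The measurement in a bind is a family of bounded operators $M_\nu$, indexed by a $\sigma$-finite measure space, with $\int\|M_\nu u\|^2d\mu(\nu)=\|u\|^2$. Outcome $\nu$ selects the continuation $S_\nu$. All programs are well-formed and admissible in the sense of~\cite[Section~3]{YBGYZ}, so their operators depend measurably on earlier outcomes. Free parameters are fixed. A program then denotes a CPTN map $\sem S$. It terminates almost surely from $\rho$ if $\tr\sem S(\rho)=\tr\rho$.

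Given $c\ge0$, each basic command, measurement and guard evaluation costs $c$, except that $\mathbf{abort}$ costs $c\cdot\infty$. By~\cite[Section~5]{YBGYZ}, the expected cost is $\cC_c(S,\rho)=\Tr(C_{c,S}\rho)$ for a predicate $C_{c,S}$, with $C_{0,S}=0$. The weakest precondition $\wp_c(S,Q)=\sem S^\dagger(Q)+C_{c,S}$ satisfies
\begin{align*}
\wp_c(\mathbf{skip},Q)&=cI+Q, &
\wp_c(q:=\ket0,Q)&=cI+\textstyle\sum_k\ket k_q\bra0\,Q\,\ket0_q\bra k,\\
\wp_c(\mathbf{abort},Q)&=c\cdot\top, &
\wp_c(\bar q:=\mathsf U[\bar q],Q)&=cI+\mathsf U^\dagger Q\mathsf U,
\end{align*}
and
\begin{align*}
\wp_c(S_1;S_2,Q)&=\wp_c(S_1,\wp_c(S_2,Q)),\\
\wp_c(\bind(M[\bar q],x.S),Q)&=cI+\textstyle\int M_\nu^\dagger\wp_c(S_\nu,Q)M_\nu\,d\mu(\nu).
\end{align*}
The integral is taken pointwise on vectors. It is a predicate for every family $(P_\nu)$ that is \emph{$M$-admissible}, meaning that $\nu\mapsto P_\nu[M_\nu u]$ is measurable for each $u$. The families $(\wp_c(S_\nu,Q))_\nu$ are $M$-admissible.

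For a loop $W\equiv\mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ S\ \mathbf{od}$, put
\[
\cE(\rho)=\sem S(M_1\rho M_1^\dagger),\qquad
\Phi=\cE^\dagger,\qquad
B_c(Q)=M_0^\dagger QM_0+cI+M_1^\dagger C_{c,S}M_1 .
\]
The loop clause of~\cite{YBGYZ} is the supremum of the iterates of $X\mapsto B_c(Q)+\Phi(X)$ from $0$. Hence
\begin{equation}\label{eq:loop}
\wp_c(W,Q)=\sum_{n\ge0}\Phi^n(B_c(Q))
=M_0^\dagger QM_0+cI+M_1^\dagger\wp_c(S,\wp_c(W,Q))M_1 .
\end{equation}
These equations show that $\wp_c(S,Q)$ is monotone in both $c$ and $Q$.

\subsection{Lyapunov Predicates}

In this subsection and the next, $\Phi$ is the dual of an arbitrary CPTN map with Kraus operators $K_1,K_2,\dots$, padded with zeros if necessary. If $L\sqleq B+\Phi(L)$, then $L\sqleq\sum_{j<n}\Phi^j(B)+\Phi^n(L)$ for all $n$. So $L$ is a lower bound for $\sum_j\Phi^j(B)$ wherever the remainder $\Phi^n(L)$ tends to zero.

\begin{definition}[Lyapunov predicate]
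A predicate $V$ is a \emph{Lyapunov predicate for $L$} if $\Phi(V)\prec_LV$ and $L$ is $V$-compact.
\end{definition}

The first condition concerns one iteration and asks for no rate of decrease. The second does not mention the program. If $V$ is a Lyapunov predicate for $L$ and $\Phi(U)\sqleq U$, then $V+U$ is one too.

\begin{theorem}[Decay]\label{thm:decay}
Let $V$ be a Lyapunov predicate for $L$.
\begin{enumerate}
\item $\Phi^n(L)[u]\to0$ for every $u\in\Dom V$.
\item Suppose also that $\Phi(U)\sqleq U$, that $L\sqleq\kappa(U+I)$ for some $\kappa>0$, and that $\Dom V$ is a core for $U$. Then $\Phi^n(L)[u]\to0$ for every $u\in\Dom U$.
\end{enumerate}
\end{theorem}
\begin{proof}
On $\Dom V$, put $\Delta[u]=V[u]-\Phi(V)[u]$. This is a bounded positive form on the Hilbert space $\Dom V$, so it is weakly lower semicontinuous there. We claim that for every $\eps>0$ there is a constant $C$ with
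\begin{equation}\label{eq:ehrling}
L[u]\le\eps\|u\|_V^2+C\,\Delta[u]\qquad(u\in\Dom V).
\end{equation}
Otherwise there are $\eps>0$ and vectors $u_k$ with $\|u_k\|_V=1$ and $L[u_k]>\eps+k\Delta[u_k]$. Pass to a subsequence that converges weakly in $\Dom V$ to some $u$. By compactness, $L[u_k]\to L[u]<\infty$. Hence $L[u]\ge\eps$ and $\Delta[u_k]\to0$, so $\Delta[u]=0$. This contradicts $\Phi(V)\prec_LV$.

Now fix $u\in\Dom V$. The numbers $v_n=\Phi^n(V)[u]$ are finite and nonincreasing, so every vector $K_{i_n}\cdots K_{i_1}u$ lies in $\Dom V$. Summing~\eqref{eq:ehrling} over these vectors gives
\[
\Phi^n(L)[u]\le\eps\|u\|_V^2+C\,(v_n-v_{n+1}).
\]
Letting $n\to\infty$ and then $\eps\to0$ proves~(1).

For~(2), the seminorms $u\mapsto\Phi^n(L)[u]^{1/2}$ on $\Dom U$ are all bounded by $\sqrt\kappa\,\|u\|_U$, because $\Phi^n(U+I)\sqleq U+I$. They tend to zero on a dense subspace of $\Dom U$, and therefore on all of it.
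\end{proof}

\subsection{Existence of Lyapunov Predicates}

The converse is obtained by expanding the least fixed point over sequences of Kraus indices and reweighting the terms. These sequences form a countable tree even when the program has continuous outcomes. The tree takes the place of the classical state space.

\begin{theorem}[Converse Lyapunov theorem]\label{thm:exist}
Let $B$ be any predicate and $L=\sum_{n\ge0}\Phi^n(B)$.
\begin{enumerate}
\item If $L$ is $Z$-compact, then $L$ has a Lyapunov predicate $V\sqleq L+Z+I$.
\item $L$ is the supremum of an increasing sequence of finite-rank predicates $L_m$ such that $L_m\sqleq B+\theta_m\Phi(L_m)$, where $\theta_m=m/(m+1)$ and $m\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The predicate $B$ is a countable sum of bounded positive operators, namely the increments of an increasing bounded approximation. Each of these is a countable sum of rank-one operators. So there are vectors $\beta_1,\beta_2,\ldots\in\cH$ with
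\[
B[u]=\sum_b|\langle\beta_b,u\rangle|^2\qquad\text{for all }u\in\cH .
\]
A \emph{word} is a nonempty finite sequence of positive integers. Its \emph{weight} $|w|$ is the sum of its entries, so there are finitely many words of each weight. Define $\psi_{(b)}=\beta_b$ and $\psi_{iw}=K_i^\dagger\psi_w$. If $w$ has at least two entries, let $w^-$ be $w$ without its first entry. Then $|w^-|<|w|$.

For $\gamma:\{1,2,\dots\}\to[0,\infty)$, consider the predicate
\[
P_\gamma[u]=\sum_w\gamma(|w|)\,|\langle\psi_w,u\rangle|^2 .
\]
Since $\langle\psi_w,K_iu\rangle=\langle\psi_{iw},u\rangle$, the words with $n+1$ entries sum to $\Phi^n(B)$ when $\gamma=1$. Hence $L=P_1$. For the same reason,
\begin{equation}\label{eq:shift}
\Phi(P_\gamma)[u]=\sum_{w\text{ with at least two entries}}\gamma(|w^-|)\,|\langle\psi_w,u\rangle|^2 .
\end{equation}

(1) Let $T_m[u]=\sum_{|w|\ge m}|\langle\psi_w,u\rangle|^2$. We first show that the nonincreasing sequence
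\[
t_m=\sup\{T_m[u]:\|u\|_Z\le1\}
\]
tends to $0$. If not, there are $\eps>0$ and vectors $u_m$ with $\|u_m\|_Z\le1$ and $T_m[u_m]\ge\eps$. Along a subsequence, $u_m\to u$ weakly in $\Dom Z$. Then $L[u]<\infty$, so $T_m[u]\to0$. Also $T_m[u_m-u]\le L[u_m-u]\to0$. Thus $T_m[u_m]\to0$ along the subsequence, a contradiction.

Choose $m_1<m_2<\cdots$ with $T_{m_k}\sqleq2^{-k}(Z+I)$, and set
\[
g(m)=1-2^{-m}+\#\{k:m_k\le m\},\qquad V=P_g .
\]
The function $g$ is positive, strictly increasing and unbounded. Moreover,
\[
V\sqleq L+\sum_kT_{m_k}\sqleq L+Z+I .
\]
By~\eqref{eq:shift}, $\Phi(V)$ is a sum of the same terms $|\langle\psi_w,u\rangle|^2$ as $V$, each with a strictly smaller coefficient. If $L[u]>0$, one of these terms is nonzero. Hence $\Phi(V)\prec_LV$. Finally, for every $m$,
\[
L\sqleq\sum_{|w|<m}\ket{\psi_w}\bra{\psi_w}+\frac{1}{g(m)}V ,
\]
and the sum is finite. So $L$ is $V$-compact.

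(2) Let $\gamma_m(k)=\theta_m^k$ for $k\le m$ and $\gamma_m(k)=0$ for $k>m$. Put $L_m=P_{\gamma_m}$. These predicates have finite rank, and they increase to $L$ because $\gamma_m$ increases pointwise to $1$. We have $\gamma_m\le1$ and $\gamma_m(|w|)\le\theta_m\gamma_m(|w^-|)$. Comparing coefficients with~\eqref{eq:shift} gives $L_m\sqleq B+\theta_m\Phi(L_m)$.
\end{proof}

\subsection{Termination Criteria}

\begin{theorem}[Foster criterion for quantum loops]\label{thm:foster}
Let $W$ be a loop with a trace-preserving body, and let $Z$ be any confining predicate. The following are equivalent.
\begin{enumerate}
\item $W$ terminates almost surely from every state supported in $\overline{\Dom Z}$.
\item There is a confining predicate $V\sqleq Z+I$ such that $\Phi(V)[u]<V[u]$ for every nonzero $u\in\Dom V$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bounded operators $\Phi^n(I)$ decrease to a positive operator $A$, and $\Phi(A)=A$ by dominated convergence. As the body preserves the trace, $M_0^\dagger M_0=I-\Phi(I)$. So by~\eqref{eq:loop},
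\[
L:=\wp_0(W,I)=\sum_n\Phi^n(I-\Phi(I))=I-A .
\]
Thus (1) says that $\Dom Z\subseteq X:=\ker A$.

If (2) holds, then $V$ is a Lyapunov predicate for $I$. Theorem~\ref{thm:decay} gives $\Dom Z\subseteq\Dom V\subseteq X$.

Conversely, assume (1). Let $U$ be $0$ on $X$ and $\infty$ elsewhere. From $A[u]=\sum_iA[K_iu]$ we get $K_iX\subseteq X$, so $\Phi(U)\sqleq U$. The bounded predicate $L$ is $Z$-compact, so Theorem~\ref{thm:exist} gives a Lyapunov predicate $V_0\sqleq Z+2I$ for it. Then $V=(V_0+U)/2$ is a Lyapunov predicate for $L$, and $V\sqleq Z+I$. On $\Dom V\subseteq X$ we have $L[u]=\|u\|^2$. Hence $V$ is confining and decreases strictly at every nonzero vector of its domain.
\end{proof}

For finitely many modes, take $Z=N$. One operator $V\sqleq N+I$ then certifies termination from all inputs, and it is finite on every state of finite energy. For a single input $\rho=\sum_jp_j\ket{e_j}\bra{e_j}$ with all $p_j>0$, choose $\lambda_j\to\infty$ with $\sum_jp_j\lambda_j<\infty$. Take $Z=\sum_j\lambda_j\ket{e_j}\bra{e_j}$ on the support of $\rho$, and $Z=\infty$ elsewhere. It follows that $W$ terminates almost surely from $\rho$ if and only if some confining, strictly decreasing $V$ has $\Tr(V\rho)<\infty$. Bodies that may themselves diverge are handled by the logic of Section~\ref{sec:logic}.

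The construction also applies to classical chains.

\begin{corollary}\label{cor:classical}
Let $p$ be a substochastic matrix on a countable set $\Sigma$, let $b\ge0$, and suppose $f=\sum_np^nb$ is finite everywhere. A function $\eta$ satisfies $\eta\le f$ if and only if there are $\ell,v:\Sigma\to[0,\infty)$ such that
\begin{enumerate}
\item $\eta\le\ell\le b+p\ell$;
\item $pv\le v$, with strict inequality wherever $\ell>0$;
\item the set $\{\ell>\eps v\}$ is finite for every $\eps>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Given $\ell$ and $v$, the function $v-pv$ is positive on the finite set $\{\ell>\eps v\}$. So $\ell\le\eps v+C(v-pv)$ for some $C$. As in Theorem~\ref{thm:decay}, $p^n\ell\to0$, and hence $\ell\le f$.

For the converse take $\ell=f$. On $\ell^2(\Sigma)$, use the Kraus operators $\sqrt{p(x,y)}\,\ket y\bra x$ and $B=\operatorname{diag}(b)$. Then $\Phi(P)[u]=\sum_{x,y}|u_x|^2p(x,y)P[\ket y]$ for every $P$, so $L=\operatorname{diag}(f)$. Enumerate $\Sigma$ as $x_1,x_2,\ldots$, and let $Z$ be diagonal with entries $j(1+f(x_j))$. Then $L$ is $Z$-compact. With $V$ from Theorem~\ref{thm:exist}, the function $v(x)=V[\ket x]+1$ is finite and satisfies~(2). Along any infinite sequence of distinct states, the vectors $\ket x/\sqrt{v(x)}$ are $V$-bounded and tend weakly to $0$. So $f(x)/v(x)\to0$, which is~(3).
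\end{proof}

\section{A Two-Sided Hoare Logic}\label{sec:logic}

\subsection{Review: The Upper-Bound Logic}

In~\cite{YBGYZ}, the triple $\{P\}S\{Q\}$ is valid at cost $c$ if $\Tr(Q\sem S(\rho))+\cC_c(S,\rho)\le\Tr(P\rho)$ for all states $\rho$. We write $\vdash_c$ for derivability in their system. Their soundness and completeness theorems~\cite[Section~5.4]{YBGYZ} state that
\begin{equation}\label{eq:old}
\vdash_c\{P\}S\{Q\}\quad\Longleftrightarrow\quad\wp_c(S,Q)\sqleq P .
\end{equation}
Completeness is relative in the semantic sense: every predicate may serve as an assertion, and true statements about predicates are available as side conditions. We use the term in the same sense.

\subsection{Two-Sided Triples}

An assertion is now a pair of predicates $\bP=(P^-,P^+)$. We allow separate cost parameters $c,d\ge0$ for the two sides.

\begin{definition}[Validity]
We write $\models_{c,d}\{\bP\}S\{\bQ\}$ if every state $\rho$ with $\Tr(P^+\rho)<\infty$ satisfies
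\[
\Tr(P^-\rho)\le\Tr(Q^-\sem S(\rho))+\cC_c(S,\rho)
\quad\text{and}\quad
\Tr(Q^+\sem S(\rho))+\cC_d(S,\rho)\le\Tr(P^+\rho).
\]
\end{definition}

By testing on pure states, and conversely by spectral decomposition, validity is equivalent to
\begin{equation}\label{eq:valid}
P^-\sqleq_{P^+}\wp_c(S,Q^-)\qquad\text{and}\qquad\wp_d(S,Q^+)\sqleq P^+ .
\end{equation}
The following cases are the main ones.
\begin{itemize}
\item \emph{Upper bounds.} $\models_{0,d}\{0,P\}S\{0,Q\}$ is validity in~\cite{YBGYZ} at cost $d$.
\item \emph{Termination.} Let $I_X$ equal $I$ on a closed subspace $X$ and $\infty$ elsewhere. Then $\models_{0,0}\{I,I_X\}S\{I,I\}$ says that $S$ terminates almost surely from all states supported in $X$.
\item \emph{Exact values.} $\models_{c,c}\{P,P\}S\{Q,Q\}$ says that $\Tr(P\rho)$ equals the expected postcondition plus cost whenever $\Tr(P\rho)$ is finite. The program need not terminate.
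\item \emph{Unrestricted lower bounds.} $\models_{c,0}\{P,0\}S\{Q,0\}$ says that $P\sqleq\wp_c(S,Q)$, infinite values included.
\end{itemize}

\subsection{Proof System}

Figure~\ref{fig:rules} gives the rules, with $\vdash$ standing for $\vdash_{c,d}$.

\begin{figure}
\begin{mathpar}
\inferrule*[right=Basic]
{S\text{ is }\mathbf{skip},\ \mathbf{abort},\text{ an initialization or a unitary command}}
{\vdash\{\wp_c(S,Q^-),\ \wp_d(S,Q^+)\}\ S\ \{\bQ\}}

\inferrule*[right=Seq]
{\vdash\{\bP\}S_1\{\bR\}\\ \vdash\{\bR\}S_2\{\bQ\}}
{\vdash\{\bP\}\,S_1;S_2\,\{\bQ\}}

\inferrule*[right=Bind]
{(P_\nu^-)_\nu\text{ and }(P_\nu^+)_\nu\text{ are $M$-admissible}\\ \forall\nu.\ \vdash\{\bP_\nu\}S_\nu\{\bQ\}}
{\vdash\textstyle\{cI+\int M_\nu^\dagger P_\nu^-M_\nu\,d\mu,\ dI+\int M_\nu^\dagger P_\nu^+M_\nu\,d\mu\}\ \bind(M[\bar q],x.S)\ \{\bQ\}}

\inferrule*[right=While]
{\vdash\{\bR\}S\{\bP\}\\ \vdash_0\{Y\}S\{V\}\\ 0<\theta\le1\\ \kappa>0\\\\
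M_0^\dagger Q^+M_0+dI+M_1^\dagger R^+M_1\sqleq P^+\\\\
P^-\sqleq_{P^+}M_0^\dagger Q^-M_0+cI+\theta M_1^\dagger R^-M_1\\\\
\theta M_1^\dagger YM_1\prec_{P^-}V\\ P^-\text{ is $V$-compact}\\\\
\Dom V\text{ is a core for }P^+\\ P^-\sqleq\kappa(P^++I)}
{\vdash\{\bP\}\ \mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ S\ \mathbf{od}\ \{\bQ\}}

\inferrule*[right=Conseq]
{P^-\sqleq_{P^+}P_1^-\\ P_1^+\sqleq P^+\\ \vdash\{\bP_1\}S\{\bQ_1\}\\\\ Q_1^-\sqleq_{Q_1^+}Q^-\\ Q^+\sqleq Q_1^+}
{\vdash\{\bP\}S\{\bQ\}}

\inferrule*[right=Sup]
{L_1\sqleq L_2\sqleq\cdots\\ \forall m.\ \vdash\{L_m,P^+\}S\{\bQ\}}
{\vdash\{\textstyle\sup_mL_m,\ P^+\}S\{\bQ\}}
\end{mathpar}
\caption{Proof system for two-sided triples}
\label{fig:rules}
\Description{Inference rules for two-sided triples.}
\end{figure}

\emph{Basic, Seq and Bind.} These apply the rules of~\cite{YBGYZ} to both components. In \textsc{Basic}, the preconditions are the explicit expressions of Section~\ref{sec:review}. Certificates used inside the branches of a bind need not depend measurably on the outcome.

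\emph{While.} The predicate $P^+$ is an upper invariant, and $P^-$ is a subinvariant on its domain. The premises on $Y$ and $V$ make $V$ a Lyapunov predicate for $P^-$ with respect to $\theta\Phi$. The last two premises extend the decay from $\Dom V$ to $\Dom P^+$. The discount $\theta$ can be taken to be $1$ for the first three kinds of triple listed above.

\emph{Conseq.} Lower components need only be compared on the domain of the corresponding upper component.

\emph{Sup.} This rule supplies infinite lower bounds, and it is needed for them. The conclusion of \textsc{While} has $P^-$ finite on $\Dom P^+$, and \textsc{Conseq} preserves this property.

\begin{example}
None of the last four premises of \textsc{While} can be omitted. Let $c=d=0$, $\theta=1$, $\bR=\bP$ and $Y=\sem S^\dagger(V)$.

First take $M_0=0$, $M_1=I$ and $\bP=\bQ=(I,I)$. The loop never exits, so the conclusion is false. For $\cH=\mathbb C$ and body $\mathbf{skip}$, the choice $V=I$ violates only strictness, and $V=\top$ violates only the core condition. For $\cH=\ell^2(\mathbb Z)$ and body $\ket k\mapsto\ket{k+1}$, the choice $V=\sum_k2^{-k}\ket k\bra k$ violates only compactness.

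Next take $\cH=L^2(0,1)$, $M_0=M_1=I/\sqrt2$, body $\mathbf{skip}$, and $P^+=Q^+=0$. Let $Q^-[u]=\int|u'|^2$ on $H^1$, and let $P^-$ be its restriction to $H^1_0$. Then $P^-=\frac12Q^-+\frac12P^-$ is a densely defined fixed point, but the weakest precondition is $Q^-$. The conclusion fails at the constant function $1$. With $V[u]=\int|u''|^2$ on $H^2\cap H^1_0$, only $P^-\sqleq\kappa(P^++I)$ is violated.
\end{example}

\subsection{Soundness and Completeness}

\begin{theorem}[Soundness]\label{thm:sound}
For all programs $S$, assertions $\bP,\bQ$ and costs $c,d\ge0$,
\[
\vdash_{c,d}\{\bP\}S\{\bQ\}\quad\text{implies}\quad\models_{c,d}\{\bP\}S\{\bQ\}.
\]
\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
Suppose $\models_{c,d}\{\bP\}S\{\bQ\}$.
\begin{enumerate}
\item If $c\le d$ and $Q^-\sqleq Q^+$, then the triple is derivable without \textsc{Sup}, and with $\theta=1$ in every use of \textsc{While}.
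\item In all cases, the triple is derivable in the full system.
\end{enumerate}
\end{theorem}

Both proofs are in Appendix~\ref{app:logic}. Part~(1) covers upper bounds, termination and exact values. In particular, for every $S$, $Q$ and $c$, it derives $\{P,P\}S\{Q,Q\}$ with $P=\wp_c(S,Q)$. There is no restriction on the nesting of loops and binds, on the growth of $Q$, or on the probability of divergence.

\section{Case Study: Quantum Symmetric Random Walk}\label{sec:walk}

\paragraph{Program}
The loop $W$ of~\cite[Section~6]{YBGYZ} acts on $\mathbb C^2\otimes\ell^2(\mathbb Z)$. It exits when the walker is found at $0$. Its body $S$ resets the coin, applies a Hadamard gate, and shifts the walker according to the coin. Identify a function $f:\mathbb Z\to[0,\infty]$ with the predicate $I\otimes\sum_kf(k)\ket k\bra k$. As computed there, for $c\in\{0,1\}$,
\[
\wp_c(S,f)=3c+\bar f,\qquad\bar f(k)=\tfrac12\bigl(f(k-1)+f(k+1)\bigr).
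\]

\paragraph{Hoare derivation}
Let $V(k)=1+\sqrt{|k|}$ and $Y=\bar V$. The predicate $V$ is confining and densely defined. We have $\Phi(V)(0)=0<V(0)$, and $\Phi(V)(k)=\bar V(k)<V(k)$ for $k\ne0$ by strict concavity. So $V$ satisfies the last four premises of \textsc{While}, with $\theta=1$, whenever $P^-$ and $P^+$ are bounded. Taking $\bP=\bQ=\bR=(I,I)$ gives
\[
\vdash_{0,0}\{I,I\}\,W\,\{I,I\},
\]
which is almost-sure termination.

For the cost, let $L_m(k)=4\max(m|k|-k^2,0)$, a bounded predicate. For $k\ne0$, the average of $m|k|-k^2$ over the two neighbours of $k$ is $m|k|-k^2-1$. Hence $L_m(k)\le4+\bar L_m(k)$. Since $L_m(0)=0$, this gives
\[
L_m\sqleq I+M_1^\dagger\wp_1(S,L_m)M_1 .
\]
Now \textsc{While}, with the same $V$ and with $\bR=(\wp_1(S,L_m),0)$, gives $\vdash_{1,0}\{L_m,0\}W\{0,0\}$. Since $\sup_mL_m(k)=\infty$ for $k\ne0$, \textsc{Sup} shows that the expected cost is infinite from every state that is not supported at position $0$.

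\paragraph{An exact value}
Replace the Hadamard gate so that the walker moves down with probability $2/3$ and up with probability $1/3$. Call this loop $W'$. For $k\ge0$ put $P(k)=1+12k$ and $V(k)=(3/2)^k$, and let both be infinite for $k<0$. Then $P$ solves the loop equation at cost $1$ with postcondition $0$. Also $\Phi(V)(0)=0$, and $\Phi(V)(k)=\frac{17}{18}V(k)$ for $k\ge1$. Since $P(k)/V(k)\to0$, the predicate $P$ is $V$-compact. The finitely supported vectors in $\Dom P$ form a core and lie in $\Dom V$. One use of \textsc{While} gives $\vdash_{1,1}\{P,P\}W'\{0,0\}$.

\section{Case Study: A Monitored Oscillator}\label{sec:osc}

\paragraph*{Model}
Let $\cH=L^2(\mathbb R)$, with position $\hat q$, photon number $N$ and number states $\ket n$. Identify a function of $n$ with the corresponding diagonal predicate. The guard tests for the vacuum, so $M_0=\Pi=\ket0\bra0$ and $M_1=I-\Pi$. The noisy position measurement $G$ of~\cite[Section~7]{YBGYZ} has operators $G_x=g_\sigma(x-\hat q)^{1/2}$, where $g_\sigma$ is the centred Gaussian density of variance $\sigma^2>0$. Let $\mathsf F=e^{i\pi N/2}$ be the Fourier gate.

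\paragraph*{Program}
The loop measures both quadratures until it finds the vacuum:
\[
\begin{aligned}
W_{\rm osc}&\equiv\mathbf{while}\ M[a]=1\ \mathbf{do}\ S\ \mathbf{od},\\
S&\equiv\bind(G[a],x.\,a:=\mathsf F[a]);\ \bind(G[a],y.\,a:=\mathsf F^\dagger[a]).
\end{aligned}
\]
Write $\Lambda=\sem S^\dagger$, so that $\wp_c(S,P)=4cI+\Lambda(P)$. Put $\tau=1/(4\sigma^2)$, $r=\tau/(1+\tau)$, and $h(n)=\sum_{j=1}^n1/j$.

\begin{lemma}\label{lem:osc}
$\Lambda$ maps diagonal predicates to diagonal predicates, and
\[
\Lambda(\Pi)(n)=\frac{r^n}{1+\tau},\qquad
\Lambda(N)(n)=n+\tau,\qquad
h(n)<\Lambda(h)(n)<h(n)+\tau r^n .
\]
\end{lemma}

The proof is in Appendix~\ref{app:osc}. The measurements heat the oscillator: each execution of the body adds $\tau$ photons on average. The loop nevertheless stops.

\begin{theorem}
For every $\sigma>0$, the loop $W_{\rm osc}$ terminates almost surely from every state. Its expected cost is infinite from every state that is not a multiple of $\Pi$.
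\end{theorem}
\begin{proof}
Let
\[
V=I+h+\tau(1+\tau)(I-\Pi),\qquad Y=\Lambda(V).
\]
Then $V$ is densely defined and confining. We have $\Phi(V)(0)=0<V(0)$. For $n\ge1$, Lemma~\ref{lem:osc} gives
\[
\Phi(V)(n)=1+\Lambda(h)(n)+\tau(1+\tau)-\tau r^n<V(n).
\]
As in Section~\ref{sec:walk}, \textsc{While} yields $\vdash_{0,0}\{I,I\}W_{\rm osc}\{I,I\}$.

Next let $L_m(n)=\max(mh(n)-n/\tau,0)$, which has finite support and vanishes at $0$. Applying $\Lambda$ to $mh\sqleq L_m+N/\tau$ gives
\[
mh(n)\le\Lambda(L_m)(n)+n/\tau+1 .
\]
Hence $L_m\sqleq I+M_1^\dagger\wp_1(S,L_m)M_1$. With the same $V$, \textsc{While} yields $\vdash_{1,0}\{L_m,0\}W_{\rm osc}\{0,0\}$. Since $L_m(n)$ increases to $\infty$ for each $n\ge1$, \textsc{Sup} and Theorem~\ref{thm:sound} complete the proof.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Motivating works}
The language, the semantics, the cost model and the upper halves of our rules are those of Yu et al.~\cite{YBGYZ}. Closed forms were introduced as assertions by Barthe et al.~\cite{Barthe26}. Gehnen, Unruh and Katoen~\cite{GUK} developed unbounded pre-expectations for programs with rewards, together with rules for bounding loops. Theorems~\ref{thm:decay} and~\ref{thm:exist} hold for any CPTN map and any predicate $B$, so they also cover state-dependent rewards. Muroya and Henzinger~\cite{MH} give a relatively complete logic for partial correctness of CV programs.

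\paragraph{Termination of quantum programs}
Ying's rule for total correctness~\cite{Ying11} uses a ranking function on states for each $\eps>0$. The rule of Feng and Ying~\cite{FengYing} uses a decreasing sequence of bounded assertions. Both are complete for bounded postconditions. Our rule replaces these families by one predicate and allows unbounded postconditions and costs. Li and Ying~\cite{LiYing} introduced linear ranking supermartingales for quantum programs. These require a uniform decrease and therefore imply finite expected runtime. In finite dimension, the strict decrease in Theorem~\ref{thm:foster} is automatically uniform, so the two notions agree there. More recently, Yu, Gao and Zhou~\cite{YGZ} recover termination probabilities and finer properties from the asymptotics of a one-parameter family of predicates. Issa, Chareton and P\'echoux~\cite{ICP} use path-sum invariants indexed by the iteration count. To our knowledge, Theorems~\ref{thm:foster} and~\ref{thm:complete} are the first completeness results in infinite dimension for quantum termination and lower bounds with a fixed finite number of predicates in the loop rule.

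\paragraph{Probabilistic programs}
Theorem~\ref{thm:foster} is a quantum counterpart of Foster's recurrence criterion~\cite{Foster} and its converse by Mertens, Samuel-Cahn and Zamir~\cite{MSZ}. Majumdar and Sathiyanarayana~\cite{MS25} turned those results into complete rules for almost-sure termination, also in the presence of nondeterminism. Hark et al.~\cite{Hark} identified the vanishing of the remainder, in the form of uniform integrability, as the condition under which a subinvariant is a lower bound.

The closest classical rule to ours is that of Kura, Unno and Tsukada~\cite{KUT}. It combines a subinvariant $L$, an upper invariant $U\ge L$, and a supermartingale with $\Phi(V)+U\le V$. This gives~\eqref{eq:ehrling} with $\eps=0$. They note that their rule is incomplete, because of loops with infinite expected runtime, and that the complete rules of~\cite{MS25,AGR} reach exact values only through countably many witnesses. Corollary~\ref{cor:classical} removes both limitations for countable chains with finite values. The discount $\theta$ is the $\gamma$-scaling of Urabe, Hara and Hasuo~\cite{UHH}.

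\paragraph{Operator-theoretic methods}
Fagnola and Rebolledo~\cite{FR} used Lyapunov operators with compact resolvent as a sufficient condition for stationary states. G\"artner and K\"ummerer~\cite{GK} developed potential theory for quantum Markov operators. The expansion over words in Theorem~\ref{thm:exist} is the one underlying Popescu's noncommutative Poisson kernels~\cite{Popescu}. The slowly growing weight is the device of de la Vall\'ee Poussin, and the proof of~\eqref{eq:ehrling} is the usual argument for Ehrling's inequality.

\section{Conclusions and Future Work}\label{sec:concl}

We have extended the soundness and completeness theorem of~\cite{YBGYZ} from upper bounds to termination, lower bounds and exact expectations. Two limitations remain. Completeness is semantic, as it is in~\cite{YBGYZ}, and we do not give a syntax in which all the required predicates can be written. Infinite lower bounds use the countable rule \textsc{Sup}, and we do not know whether a natural finite certificate exists for them in general.

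\begin{thebibliography}{99}

\bibitem{AGR} A.~Abate, M.~Giacobbe, and D.~Roy. Quantitative supermartingale certificates. In \emph{CAV}, 2025.

\bibitem{Barthe26} G.~Barthe et al. Complete relational logic for infinite-dimensional quantum programs with unbounded assertions. In \emph{LICS}, 2026.

\bibitem{FR} F.~Fagnola and R.~Rebolledo. On the existence of stationary states for quantum dynamical semigroups. \emph{J. Math. Phys.} 42, 2001.

\bibitem{FengYing} Y.~Feng and M.~Ying. Quantum Hoare logic with classical variables. \emph{ACM Trans. Quantum Comput.} 2(4), 2021.

\bibitem{Foster} F.~G. Foster. On the stochastic matrices associated with certain queuing processes. \emph{Ann. Math. Statist.} 24, 1953.

\bibitem{GK} A.~G\"artner and B.~K\"ummerer. A coherent approach to recurrence and transience for quantum Markov operators. arXiv:1211.6876, 2012.

\bibitem{GUK} C.~Gehnen, D.~Unruh, and J.-P. Katoen. Quantum weakest preconditions revisited: Pre-expectations for expected runtime analysis. arXiv:2607.12532, 2026.

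\bibitem{Hark} M.~Hark, B.~L. Kaminski, J.~Giesl, and J.-P. Katoen. Aiming low is harder: Induction for lower bounds in probabilistic program verification. \emph{Proc. ACM Program. Lang.} 4(POPL), 2020.

\bibitem{ICP} J.~Issa, C.~Chareton, and R.~P\'echoux. An effective quantum Hoare logic for hybrid quantum programs with unbounded loops. arXiv:2607.08548, 2026.

\bibitem{KUT} S.~Kura, H.~Unno, and T.~Tsukada. Supermartingales for unique fixed points: A unified approach to lower bound verification. \emph{Proc. ACM Program. Lang.} 10(PLDI), Article 270, 2026.

\bibitem{LiYing} Y.~Li and M.~Ying. Algorithmic analysis of termination problems for quantum programs. \emph{Proc. ACM Program. Lang.} 2(POPL), 2018.

\bibitem{MS25} R.~Majumdar and V.~R. Sathiyanarayana. Sound and complete proof rules for probabilistic termination. \emph{Proc. ACM Program. Lang.} 9(POPL), 2025.

\bibitem{MSZ} J.-F. Mertens, E.~Samuel-Cahn, and S.~Zamir. Necessary and sufficient conditions for recurrence and transience of Markov chains, in terms of inequalities. \emph{J. Appl. Probab.} 15, 1978.

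\bibitem{MH} S.~Muroya and T.~A. Henzinger. Formal verification of continuous-variable quantum programs. arXiv:2607.17714, 2026.

\bibitem{Popescu} G.~Popescu. Similarity and ergodic theory of positive linear maps. \emph{J. Reine Angew. Math.} 561, 2003.

\bibitem{UHH} N.~Urabe, M.~Hara, and I.~Hasuo. Categorical liveness checking by corecursive algebras. In \emph{LICS}, 2017.

\bibitem{Ying11} M.~Ying. Floyd--Hoare logic for quantum programs. \emph{ACM Trans. Program. Lang. Syst.} 33(6), 2011.

\bibitem{YBGYZ} T.~Yu, G.~Barthe, M.~Gao, M.~Ying, and L.~Zhou. Reasoning about continuous-variable quantum systems. arXiv:2607.23137, 2026.

\bibitem{YGZ} T.~Yu, M.~Gao, and L.~Zhou. Parameterized weakest-precondition calculus for fine-grained properties of quantum loops. arXiv:2611.18132, 2026.

\end{thebibliography}

\appendix

\section{Proofs of Soundness and Completeness}\label{app:logic}

\subsection{Soundness}

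\begin{lemma}[Relative monotonicity]\label{lem:mono}
If $\wp_d(S,R)\sqleq P$ and $A\sqleq_RA'$, then $\wp_c(S,A)\sqleq_P\wp_c(S,A')$.
\end{lemma}
\begin{proof}
Let $(J_i)$ be Kraus operators of $\sem S$, and let $u\in\Dom P$. Then $\sum_iR[J_iu]\le P[u]<\infty$, so each $J_iu$ lies in $\Dom R$. Thus $\sum_iA[J_iu]\le\sum_iA'[J_iu]$. Add $C_{c,S}[u]$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
We prove~\eqref{eq:valid} by induction on the derivation. The cases \textsc{Basic} and \textsc{Sup} are immediate.

\textbf{Seq.} Monotonicity gives $\wp_d(S_1,\wp_d(S_2,Q^+))\sqleq\wp_d(S_1,R^+)\sqleq P^+$. Lemma~\ref{lem:mono}, applied to $R^-\sqleq_{R^+}\wp_c(S_2,Q^-)$, gives
\[
P^-\sqleq_{P^+}\wp_c(S_1,R^-)\sqleq_{P^+}\wp_c(S_1,\wp_c(S_2,Q^-)).
\]

\textbf{Conseq.} We have $\wp_d(S,Q^+)\sqleq\wp_d(S,Q_1^+)\sqleq P_1^+\sqleq P^+$. In particular $\Dom P^+\subseteq\Dom P_1^+$. So on $\Dom P^+$,
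\[
P^-[u]\le P_1^-[u]\le\wp_c(S,Q_1^-)[u]\le\wp_c(S,Q^-)[u],
\]
where the last step is Lemma~\ref{lem:mono}.

\textbf{Bind.} The upper bound follows by integrating $\wp_d(S_\nu,Q^+)[M_\nu u]\le P_\nu^+[M_\nu u]$. If the upper precondition is finite at $u$, then $M_\nu u\in\Dom P_\nu^+$ for almost every $\nu$. For those $\nu$ we have $P_\nu^-[M_\nu u]\le\wp_c(S_\nu,Q^-)[M_\nu u]$. Integration gives the lower bound.

\textbf{While.} By induction, $\wp_d(S,P^+)\sqleq R^+$ and $R^-\sqleq_{R^+}\wp_c(S,P^-)$. The upper premise therefore gives
\[
B_d(Q^+)+\Phi(P^+)\sqleq P^+ .
\]
Iterating this and using~\eqref{eq:loop} gives $\wp_d(W,Q^+)\sqleq P^+$. It also gives $\Phi(P^+)\sqleq P^+$, so the Kraus operators of $\cE$ map $\Dom P^+$ into itself.

Let $u\in\Dom P^+$. The upper premise shows that $M_1u\in\Dom R^+$. So the lower premise and $\theta\le1$ give
\[
P^-[u]\le B_c(Q^-)[u]+\theta\Phi(P^-)[u].
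\]
Since $\Dom P^+$ is invariant, we may iterate:
\[
P^-[u]\le\sum_{j<n}\Phi^j(B_c(Q^-))[u]+(\theta\Phi)^n(P^-)[u].
\]
By~\eqref{eq:old}, $\sem S^\dagger(V)\sqleq Y$, and hence $\theta\Phi(V)\prec_{P^-}V$. The map $\theta\Phi$ is the dual of the CPTN map $\theta\cE$, and $\theta\Phi(P^+)\sqleq P^+$. So Theorem~\ref{thm:decay}(2) applies to $\theta\Phi$ with $L=P^-$ and $U=P^+$. The remainder tends to $0$, and $P^-[u]\le\wp_c(W,Q^-)[u]$.
\end{proof}

\subsection{Relative Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By~\eqref{eq:valid} and \textsc{Conseq}, it suffices to derive
\begin{equation}\label{eq:canon}
\vdash_{c,d}\{\wp_c(S,Q^-),\ \wp_d(S,Q^+)\}\ S\ \{\bQ\}.
\end{equation}
We use induction on the text of $S$, for all values of its parameters and all $\bQ$ at once. In part~(1) we consider only postconditions with $Q^-\sqleq Q^+$. Since $c\le d$, monotonicity shows that the precondition in~\eqref{eq:canon} is then ordered in the same way.

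Basic commands are instances of \textsc{Basic}. For $S_1;S_2$, apply the induction hypothesis to $S_2$, then to $S_1$ with the resulting precondition, and use \textsc{Seq}. For a bind, apply it to each $S_\nu$. The two families of weakest preconditions are $M$-admissible, so \textsc{Bind} gives~\eqref{eq:canon}.

It remains to treat a loop $W$ with body $S$. Put
\[
L=\wp_c(W,Q^-),\qquad U=\wp_d(W,Q^+),\qquad R^+=\wp_d(S,U).
\]
By~\eqref{eq:loop}, the upper premise of \textsc{While} holds with equality for $P^+=U$. Also $\Phi(U)\sqleq U$ and $L=\sum_n\Phi^n(B_c(Q^-))$. For any $V$ we take $Y=\sem S^\dagger(V)$. Then $\vdash_0\{Y\}S\{V\}$ by~\eqref{eq:old}, and $M_1^\dagger YM_1=\Phi(V)$.

\textbf{Part (1).} Here $L\sqleq U$. Take $\bP=(L,U)$, $R^-=\wp_c(S,L)$ and $\theta=\kappa=1$. The induction hypothesis gives $\vdash\{\bR\}S\{\bP\}$, and the lower premise holds with equality by~\eqref{eq:loop}.

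Let $Z$ be given by Lemma~\ref{lem:core} for $U$. Since $L\sqleq U$, the predicate $L$ is $Z$-compact. Theorem~\ref{thm:exist}(1) gives a Lyapunov predicate $V_0\sqleq L+Z+I$ for $L$. Then $V=V_0+U$ is also a Lyapunov predicate for $L$. Since $\Dom Z\subseteq\Dom U\subseteq\Dom L$, we have
\[
\Dom Z\subseteq\Dom V\subseteq\Dom U .
\]
So $\Dom V$ is a core for $U$. All premises of \textsc{While} hold, and its conclusion is~\eqref{eq:canon}.

\textbf{Part (2).} Let $L_m$ and $\theta_m$ be given by Theorem~\ref{thm:exist}(2). Write
\[
B_c(Q^-)=B'+M_1^\dagger C_{c,S}M_1,\qquad B'=M_0^\dagger Q^-M_0+cI .
\]
The rule also discounts the cost of the body, so we use the smaller predicates $\theta_mL_m$, which still increase to $L$. Multiplying $L_m\sqleq B_c(Q^-)+\theta_m\Phi(L_m)$ by $\theta_m$ gives
\[
\theta_mL_m\sqleq B'+\theta_m\bigl(M_1^\dagger C_{c,S}M_1+\Phi(\theta_mL_m)\bigr)
=B'+\theta_mM_1^\dagger\wp_c(S,\theta_mL_m)M_1 .
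\]
This is the lower premise for $\bP=(\theta_mL_m,U)$, $R^-=\wp_c(S,\theta_mL_m)$ and $\theta=\theta_m$. The induction hypothesis gives $\vdash\{\bR\}S\{\bP\}$.

Take $V=U+I$, so that $\Dom V=\Dom U$. For nonzero $u$ in this domain,
\[
\theta_m\Phi(V)[u]\le\theta_mV[u]<V[u].
\]
The predicate $\theta_mL_m$ has finite rank, so it is $V$-compact and bounded. Thus \textsc{While} gives $\vdash\{\theta_mL_m,U\}W\{\bQ\}$ for every $m$, and \textsc{Sup} gives~\eqref{eq:canon}.
\end{proof}

\section{Calculations for the Monitored Oscillator}\label{app:osc}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
A Gaussian integral gives
\[
\int g_\sigma(x-q)^{1/2}g_\sigma(x-q')^{1/2}\,dx=e^{-(q-q')^2/(8\sigma^2)}=e^{-\tau(q-q')^2/2}.
\]
So $\int G_x\rho G_x\,dx$ is the average of $e^{ik\hat q}\rho e^{-ik\hat q}$ over a centred Gaussian $k$ of variance $\tau$. Conjugating by the Fourier gate exchanges the two quadratures up to sign. Hence $\sem S$ displaces both quadratures by independent centred Gaussians of variance $\tau$. In terms of the amplitude $(q+ip)/\sqrt2$, it applies a random displacement $\beta$ with density $e^{-|\beta|^2/\tau}/(\pi\tau)$.

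This density is rotation invariant. So for bounded diagonal $f$, the operator $\Lambda(f)$ commutes with every $e^{itN}$ and is diagonal. Increasing suprema extend this to all diagonal predicates.

For a coherent state $\ket\alpha$ and $y\in[0,1]$, we have $\bra\alpha(1-y)^N\ket\alpha=e^{-y|\alpha|^2}$, where $0^N=\Pi$. Averaging over $\beta$ gives
\[
\mathbb E\,e^{-y|\alpha+\beta|^2}=\frac1{1+\tau y}\exp\Bigl(-\frac{y|\alpha|^2}{1+\tau y}\Bigr).
\]
A bounded operator is determined by its expectations in coherent states. Therefore
\begin{equation}\label{eq:gen}
\Lambda\bigl((1-y)^N\bigr)(n)=\frac1{1+\tau y}\Bigl(1-\frac y{1+\tau y}\Bigr)^n .
\end{equation}
Setting $y=1$ gives $\Lambda(\Pi)$. The predicates $(I-(1-y)^N)/y$ increase to $N$ as $y\downarrow0$, so~\eqref{eq:gen} gives $\Lambda(N)(n)=n+\tau$.

Finally, $h(n)=\int_0^1(1-(1-y)^n)\,dy/y$. Apply Tonelli's theorem and~\eqref{eq:gen}, and substitute $z=y/(1+\tau y)$. This gives
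\[
\Lambda(h)(n)=\int_0^{1-r}\Bigl(\frac{1-(1-z)^n}{z}+\frac{\tau}{1-\tau z}\Bigr)dz .
\]
The second term integrates to $\log(1+\tau)=\int_{1-r}^1dz/z$. Hence
\[
\Lambda(h)(n)-h(n)=\int_{1-r}^1\frac{(1-z)^n}{z}\,dz=\int_0^r\frac{s^n}{1-s}\,ds .
\]
This integral is positive and strictly less than $r^{n+1}/(1-r)=\tau r^n$.
\end{proof}

\end{document}
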